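\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}

\begin{document}

\title{\Large Integrability under coupling constant metamorphosis:\\
arbitrary generating integrals, Galois groups\\ and the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the coupling constant metamorphosis of general dynamical systems preserves integrability in the broad sense, and in the sense of Lie, for {\em any} choice of generating integrals: on a dense invariant open set every symmetry which is lost is replaced by a new integral. We give necessary and sufficient conditions for the survival of a symmetry, and find all pairs of differential Galois groups of variational equations that the transform can relate. We also prove that the Hamiltonian version of the transform destroys both algebraic complete integrability and the Painlev\'e property, unless it leaves the Liouville foliation on the symplectic leaves unchanged.
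\end{abstract}

\section{Introduction}

The coupling constant metamorphosis, or St\"ackel transform, produces new integrable systems by exchanging parameters with the values of integrals of motion. It was introduced for Hamiltonian systems in \cite{hiet,bkm} and extended to several parameters in \cite{sb}; see \cite{kmp,bm} for its action on higher-order integrals and Lax pairs, and \cite{riq} for mappings. Sergyeyev \cite{s} carried it over to general dynamical systems, where no change of time is needed.

The main result of \cite{s} says that integrals always survive the transform, and that a symmetry survives if it annihilates the generating integrals. Integrability in the broad sense \cite{bo} therefore survives if the generating integrals are functions of those in the given integrable structure. The Hamiltonian results of \cite{sb} rest on similar commutativity assumptions.

In the present paper we remove this restriction. Theorem~\ref{t1} shows that for arbitrary generating integrals, $m$ integrals and $p$ symmetries turn into $m+r$ integrals and $p-r$ symmetries, given by explicit formulas. Hence the transformed system is integrable {\em if and only if} the original one is (Corollary~\ref{c1}). Theorem~\ref{t2} describes all symmetries of the transformed system, including those with no counterpart in the original one.

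We then answer two questions posed in the last section of \cite{s}. The first is how the differential Galois groups of the variational equations of the two systems are related. The transform has been used as a preliminary step in Galoisian nonintegrability proofs, see e.g.\ \cite{sm}, but we know of no earlier comparison of the groups. Theorem~\ref{t3} gives a relation between them in every order and shows that there is no other.

The second question is when algebraic complete integrability is preserved. For hyperelliptically separable systems it is known that changes of time lead to the inversion of meromorphic Abelian integrals and to the weak Painlev\'e property, see \cite{af} and cf.\ \cite{ts}. Theorem~\ref{t4} gives an exact criterion with no separability assumption, for any number of parameters and any Poisson structure. In particular, the Hamiltonian transform with respect to a coupling constant in the potential of an algebraically completely integrable natural system {\em always} destroys the Painlev\'e property.

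\section{Coupling constant metamorphosis: definitions and basic formulas}\label{sec2}

We recall the construction of \cite{s}. Consider a real smooth or complex analytic system
\be\label{ds}
dx^\alpha/dt=X^\alpha(t,x,a),\qquad \alpha=1,\dots,n,
\ee
with parameters $a=(a_1,\dots,a_k)$, on a domain $\Omega$ in the space of $(t,x,a)$. Vector fields have components along $x$ only, and $d_x$ is the differential in $x$. Put
\[
D=\p/\p t+X,\qquad \nabla Y=[D,Y],\qquad \p_j=\p/\p a_j .
\]
A function $f$ is an {\em integral} if $Df=0$, and a vector field $Y$ is a {\em symmetry} if $\nabla Y=0$. A subset of $\Omega$ is {\em invariant} if it is a union of whole trajectories of $D$.

Let $I_1,\dots,I_k$ be integrals, functionally independent in $x$, such that
\be\label{det}
\det U\neq0,\qquad U_{ij}=\p_jI_i .
\ee
As in \cite{s}, we assume that $(t,x,a)\mapsto(t,x,I)$ is a diffeomorphism of $\Omega$ onto its image, and use it to identify the two. Let $a=\tilde I(t,x,b)$ be the solution of $I(t,x,a)=b$. For any other object a tilde denotes the substitution $a=\tilde I$. The transform generated by $I_1,\dots,I_k$ sends (\ref{ds}) to
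\be\label{tds}
dx^\alpha/dt=\tilde X^\alpha(t,x,b),\qquad\alpha=1,\dots,n,
\ee
and the transform of (\ref{tds}) generated by $\tilde I_1,\dots,\tilde I_k$ is again (\ref{ds}). We refer to this as duality.

For a vector field $Y$ put $\lambda_j(Y)=\sum_i(U^{-1})_{ji}Y(I_i)$. Differentiating $I(t,x,\tilde I)=b$ we get
\be\label{f1}
\tilde D\tilde I_j=0,\qquad d_x\tilde I=-(U^{-1}d_xI)^{\sim},\qquad \tilde Y(\tilde I_j)=-\lambda_j(Y)^{\sim}.
\ee
The chain rule then gives, for any function $f$,
\be\label{f2}
\tilde D\tilde f=(Df)^{\sim},\qquad
d_x\tilde f=(d_xf)^\sim+\sum_j(\p_jf)^\sim d_x\tilde I_j .
\ee
Applying (\ref{f1}) and (\ref{f2}) to the components of $X$ and $Y$ we obtain
\be\label{f3}
[\tilde D,\tilde Y]=\Bigl(\nabla Y+\sum_j\lambda_j(Y)\,\p_jX\Bigr)^{\sim}.
\ee
In the same way, if $Y$ and $Z$ annihilate all $I_j$, then
\be\label{f4}
\tilde Y(\tilde I_j)=0,\qquad \tilde Y(\tilde f)=(Yf)^\sim,\qquad [\tilde Y,\tilde Z]=[Y,Z]^\sim .
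\ee

\begin{defin}
An {\em $(m,p)$-structure} for (\ref{ds}) on an open set consists of integrals $J_1,\dots,J_m$ and symmetries $Y_1,\dots,Y_p$ such that the $d_xJ_s$, as well as the $Y_i$, are linearly independent at each point, and
\[
Y_i(J_s)=0,\qquad [Y_i,Y_j]=\sum_hc_{ij}^hY_h,\qquad Y_l(c_{ij}^h)=0 .
\]
\end{defin}

By the Jacobi identity, the values of $c_{ij}^h$ at a point $w$ define a Lie algebra $\mathfrak g_w$. If $m+p=n$, the system is {\em integrable in the broad sense} \cite{bo} when all $\mathfrak g_w$ are abelian, and {\em integrable in the sense of Lie} when they are solvable. We allow $p=0$; for $m+p=n$ this cannot happen if $X\ne0$ and the integrals are independent of $t$.

\section{Main results}

\begin{theo}\label{t1}
Let (\ref{ds}) have an $(m,p)$-structure on $\Omega$, and let $I_1,\dots,I_k$ be {\em arbitrary} integrals as in Section~\ref{sec2}. Then there are finitely many invariant open sets with dense union in $\Omega$, on each of which the following assertions hold for some $r$, $0\le r\le p$:

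i) the transformed system (\ref{tds}) has an $(m+r,p-r)$-structure, and its Lie algebra at $w$ is a subalgebra of $\mathfrak g_w$;

ii) the integrals of this structure are chosen among $\tilde I_j$, $\tilde J_s$ and $(Y_{i_1}\cdots Y_{i_q}I_j)^\sim$ with $1\le q<r$;

iii) its symmetries are linear combinations of the $\tilde Y_i$ whose coefficients are rational functions of $(Y_{i_1}\cdots Y_{i_q}I_j)^\sim$ with $1\le q\le r$.
\end{theo}

The situation of \cite{s}, where $Y_i(I_j)=0$, is the case $r=0$. For proper integrable systems, the idea of passing to the symmetries that preserve all integrals appears in Zung \cite[Section 2]{zung}. The stabilization argument below is familiar from nonlinear observability \cite{hk}.

\medskip
{\em Proof.} Let $\mathcal A_l$ be the set of functions $Y_{i_1}\cdots Y_{i_q}I_j$ with $0\le q\le l$. They are integrals, because $[D,Y_i]=0$. Let $r_l(w)$ be the rank at $w$ of the matrix $(Y_if)$, where $i\le p$ and $f\in\mathcal A_l$. Each $r_l$ is bounded, lower semicontinuous and constant along trajectories. Hence the set where $r_0,\dots,r_p$ are locally constant is open, dense and invariant. We split it into finitely many invariant open parts on which these ranks are constant, and work on one of them.

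Let $\mathcal N_{-1}$ be the span of the $Y_i$, and let $\mathcal N_l\subset\mathcal N_{-1}$ be the subbundle annihilating $\mathcal A_l$. It has corank $r_l$, where $r_{-1}=0$. The chain $\mathcal N_{-1}\supset\dots\supset\mathcal N_p$ has $p+2$ terms, so there is a least $l\ge-1$ with $\mathcal N_l=\mathcal N_{l+1}$. Put $\mathcal N=\mathcal N_l$ and $r=r_l$. Then $l\le r-1$.

We claim that $\mathcal N$ annihilates $\mathcal A_q$ for all $q$. For a section $Z$ of $\mathcal N$ we have
\be\label{com}
Z(Y_if)=[Z,Y_i]f+Y_i(Zf).
\ee
The field $[Z,Y_i]$ lies in $\mathcal N_{-1}$, and (\ref{com}) with $f\in\mathcal A_l$ shows that it lies in $\mathcal N$. The claim now follows from (\ref{com}) by induction on $q$.

Cover our set by finitely many open sets on each of which, after renumbering the $Y_i$, we have $\det(Y_iG_j)_{i,j\le r}\ne0$ for some $G_1,\dots,G_r\in\mathcal A_l$. These sets can be taken invariant, since the determinant is an integral. Define
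\be\label{Z}
Z_\alpha=Y_\alpha-\sum_{i=1}^r\mu_\alpha^iY_i=\sum_{i=1}^pz_\alpha^iY_i,\qquad \alpha=r+1,\dots,p,
\ee
by the conditions $Z_\alpha(G_j)=0$. These conditions cut out a subbundle of corank $r$ containing $\mathcal N$, so the $Z_\alpha$ form a frame of $\mathcal N$. By Cramer's rule the $z_\alpha^i$ are rational functions of the $Y_iG_j\in\mathcal A_r$. Thus they are integrals, and they are annihilated by $\mathcal N$. It follows that the $Z_\alpha$ are symmetries and that
\[
[Z_\alpha,Z_\beta]=\sum_he_{\alpha\beta}^hY_h,\qquad e_{\alpha\beta}^h=\sum_{i,j}z_\alpha^iz_\beta^jc_{ij}^h,\qquad Z_\gamma(e_{\alpha\beta}^h)=0 .
\]
This commutator annihilates the $G_j$, so it lies in $\mathcal N$ and equals $\sum_{\gamma>r}e_{\alpha\beta}^\gamma Z_\gamma$. Therefore the vectors $z_\alpha(w)$ span a subalgebra of $\mathfrak g_w$ with structure constants $e_{\alpha\beta}^\gamma(w)$.

Since $Z_\alpha(I_j)=0$, formulas (\ref{f3}) and (\ref{f4}) apply. They show that the $\tilde Z_\alpha$ are symmetries of (\ref{tds}) with structure functions $\tilde e_{\alpha\beta}^\gamma$, and that they annihilate these functions as well as $\tilde I_j,\tilde J_s,\tilde G_j$.

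It remains to count the integrals. The $d_xJ_s$ are independent and vanish on $\mathcal N_{-1}$, while the $d_xG_j$ are independent on $\mathcal N_{-1}$. So these $m+r$ covectors are independent. By (\ref{f1}) and (\ref{f2}), the span of $d_x\tilde I_j,d_x\tilde J_s,d_x\tilde G_j$ equals that of $d_xI_j,d_xJ_s,d_xG_j$. Hence at each point some $m+r$ of the integrals $\tilde I_j,\tilde J_s,\tilde G_j$ are independent. The open set where a given choice is independent is invariant, because differentials of integrals satisfy the adjoint variational equation, which is linear. $\square$

\medskip
Subalgebras of abelian or solvable algebras are again abelian or solvable. Using duality we arrive at the following result.

\begin{cor}\label{c1}
For any generating integrals, (\ref{ds}) is integrable in the broad sense on invariant open sets with dense union if and only if (\ref{tds}) is. The same is true for integrability in the sense of Lie.
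\end{cor}

{\bf Remark 1.} Apart from the substitution $a=\tilde I$, the construction uses only differentiation and rational operations. It therefore turns time-independent, meromorphic or algebraic data into data of the same kind. The same holds for rational data if the $I_j$ are linear in $a$. The proof also applies verbatim to compatible systems $\p x/\p t^A=X_A$, with joint integrals and joint symmetries.

\medskip
{\bf Remark 2.} The Hamiltonian transform of \cite{sb} behaves differently. Take $H=p_0+a$ and the integral $I=a+h$, where $h$ is any function of the remaining canonical variables. Then $\tilde H=p_0+b-h$, so a trivial flow turns into one containing an arbitrary Hamiltonian flow.

\medskip
We now describe all symmetries. Let $\mathcal K$ be a field of meromorphic functions on $\Omega$ which is closed under partial derivatives and contains the constants, $x^\alpha$, $a_j$, $X^\alpha$ and $I_j$. Let $\mathcal F\subset\mathcal K$ be the subfield of integrals. Denote by $\mathcal S$ and $\mathcal S'$ the spaces of symmetries of (\ref{ds}) and (\ref{tds}) with components in $\mathcal K$ and $\tilde{\mathcal K}$. Being solution spaces of linear differential systems, they have dimension at most $n$ over $\mathcal F\cong\tilde{\mathcal F}$.

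Let $\mathcal L$ be the space of vector fields over $\mathcal K$ that annihilate all $I_j$. Then $\nabla\mathcal L\subset\mathcal L$. Choose fields $P_i$ over $\mathcal K$ with $P_i(I_j)=\delta_{ij}$, and put $Q_j=\sum_iU_{ij}P_i$, so that $\lambda_i(Q_j)=\delta_{ij}$. We have
\[
(\nabla P_j)(I_i)=0,\qquad (\nabla Q_j+\p_jX)(I_i)=D(\p_jI_i)+(\p_jX)(I_i)=\p_j(DI_i)=0 .
\]
Thus we can define classes
\[
u_j=\nabla P_j\bmod\nabla\mathcal L,\qquad v_j=\nabla Q_j+\p_jX\bmod\nabla\mathcal L
\]
in the $\mathcal F$-vector space $\mathcal L/\nabla\mathcal L$. They do not depend on the choice of the $P_i$.

\begin{theo}\label{t2}
The following assertions hold:

i) for $Y\in\mathcal S$ we have $\tilde Y\in\mathcal S'$ if and only if $\sum_j\lambda_j(Y)\p_jX=0$;

ii) given $c\in\mathcal K^k$, there is $Y\in\mathcal S$ with $Y(I_j)=c_j$ if and only if $c\in\mathcal F^k$ and $\sum c_ju_j=0$, and there is $\tilde Y\in\mathcal S'$ with $\tilde Y(\tilde I_j)=-\tilde c_j$ if and only if $c\in\mathcal F^k$ and $\sum c_jv_j=0$;

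iii) with $d=\dim_{\mathcal F}(\mathcal S\cap\mathcal L)$ we have
\[
\dim\mathcal S=d+k-\rank_{\mathcal F}(u_1,\dots,u_k),\qquad \dim\mathcal S'=d+k-\rank_{\mathcal F}(v_1,\dots,v_k).
\]
In particular $|\dim\mathcal S-\dim\mathcal S'|\le k$, and every difference from $-k$ to $k$ occurs.
\end{theo}

{\em Proof.} Part (i) follows from (\ref{f3}).

In (ii) the condition $c\in\mathcal F^k$ is necessary, because symmetries map integrals to integrals. The fields with $Y(I_j)=c_j$ are $Y=\sum c_jP_j-W$ with $W\in\mathcal L$. For these $\nabla Y=0$ means $\sum c_j\nabla P_j=\nabla W$. By (\ref{f1}), the fields with $\tilde Y(\tilde I_j)=-\tilde c_j$ come from $Y=\sum c_jQ_j-W$ with $W\in\mathcal L$. By (\ref{f3}), such a $\tilde Y$ is a symmetry exactly when $\sum c_j(\nabla Q_j+\p_jX)=\nabla W$. This proves (ii).

In both cases the solutions with $c=0$ are given by $\mathcal S\cap\mathcal L$, whence the formulas in (iii). The last claim is proved in Example~3 below. $\square$

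\section{Examples}

{\bf Example 1.} Consider the central force problem $\ddot q=-a\,\mathrm{grad}\,V(|q|)$ in $\mathbb R^3$, with $V\ne0$ nonconstant. Put $H=|\dot q|^2/2+aV$ and $\ell=q\times\dot q$. On a dense open set, $H$, $|\ell|^2$, $X$ and the rotations $Y_1,Y_2,Y_3$ form a $(2,4)$-structure. Take $I=H+\sum\kappa_i\ell_i^2$ with distinct constants $\kappa_i$. The transformed equation is
\[
\ddot q=\Bigl(|\dot q|^2/2+\sum\kappa_i\ell_i^2-b\Bigr)\,\mathrm{grad}\,V/V .
\]
By Theorem~\ref{t2}(i), no constant combination of rotations survives. In Theorem~\ref{t1} we have $r=2$, and $\mathcal N$ is spanned by $X$ and $\sum\ell_iY_i$. We obtain an abelian $(4,2)$-structure, whose integrals can be taken to be $\tilde I,\ell_1,\ell_2,\ell_3$.

\medskip
{\bf Example 2.} The system
\[
\dot x=2z-2x^2,\qquad \dot y=-3xy,\qquad\dot z=4xz-4x^3+6axy^2,\qquad I=z-x^2+ay^2
\]
is Example 2 of \cite{s}. It is observed there that $Y=y\,\p/\p y$ is a symmetry of the transformed system only. Formula (\ref{f3}) accounts for this: $\lambda(Y)=2a$ and $\nabla Y=-12axy^2\,\p/\p z=-2a\,\p X/\p a$. Thus the class $v_1$ vanishes.

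\medskip
{\bf Example 3.} Let $0\le q\le k$ and $\mathcal K=\C(y,z,a)$, and take
\[
\dot y_j=a_jy_j\quad(j\le q),\qquad \dot z_j=0,\quad I_j=z_j+a_j\quad(j\le k).
\]
With $P_j=Q_j=\p/\p z_j$ we get $u_j=0$ for all $j$, and $v_j=0$ for $j>q$. For $j\le q$ the class $v_j$ is that of the symmetry $y_j\p/\p y_j$, and these symmetries form a basis of $\mathcal L$.

A nontrivial relation among $v_1,\dots,v_q$ would therefore give $f\in\mathcal K$ with $Df=1$. This is impossible: for generic integer $a$ and generic initial data, $f$ would be $2\pi i$-periodic in $t$. Hence $\dim\mathcal S-\dim\mathcal S'=q$, and duality gives the negative values.

\medskip
{\bf Example 4.} In the smooth case the dense set in Corollary~\ref{c1} cannot be replaced by all of $\Omega$, if time-independent structures are required. Take coordinates $\theta_1,\theta_2\bmod2\pi$ and $z,y$. Choose a smooth function $\nu(z)$ with $\nu(0)$ irrational and with $\nu=p_j/q_j$, in lowest terms, on disjoint intervals $\Delta_j$ shrinking to $0$. Put
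\[
\varphi=\sum_j\chi_j(z)\cos(p_j\theta_1-q_j\theta_2),
\]
where the $\chi_j\geq0$ are nonzero bump functions supported inside $\Delta_j$, so small that $\varphi$ is smooth and $|\varphi|<1$. The field
\[
X=(a-y)(\p/\p\theta_1+\nu\,\p/\p\theta_2)
\]
has an abelian $(2,2)$-structure everywhere. The integral $I=a-y-\varphi$ transforms it into $\tilde X=(b+\varphi)(\p/\p\theta_1+\nu\,\p/\p\theta_2)$. We take $b>1$.

Suppose that $\tilde X$ has a time-independent $(m,4-m)$-structure near the torus $z=y=0$. Over $\Delta_j$ all orbits are closed, with period $2\pi q_j/(b+\varphi)$. Symmetries preserve periods, so $d\varphi$ annihilates them and thus lies in the span of the $dJ_s$. At a maximum point $z_j$ of $\chi_j$ and for suitable $\theta$, the covector $d\varphi$ is a nonzero combination of $d\theta_1$ and $d\theta_2$. Normalizing it and passing to a limit, we find such a combination in the span of the $dJ_s$ at a point of the torus. But the orbits on this torus are dense, so $\p J_s/\p\theta_i=0$ there, a contradiction.

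\section{Generalized St\"ackel transform and variational equations}

Let (\ref{ds}) be complex analytic, and let $x=\gamma(t)$ be a solution for $a=a^0$ along which the $d_xI_j$ are independent. It also solves (\ref{tds}) for $b=b^0=I(t,\gamma,a^0)$. Let $\mathbf k\supset\C$ be a differential field of meromorphic functions of $t$ containing the Taylor coefficients of $X$ and $I$ along $(\gamma,a^0)$.

Fix $N\ge1$, and write $\mathbf k[\,\cdot\,]_N$ for polynomials modulo terms of degree greater than $N$. Put $\xi=x-\gamma(t)$, $\alpha=a-a^0$ and $\beta=I-b^0$. The operator $D$ acts as a derivation on
\[
\mathcal R=\mathbf k[\xi,\alpha]_N,\qquad D\alpha=D\beta=0,
\]
and preserves the maximal ideal $\m$.

The differential module $\mathcal R/(\alpha)$ consists of the $N$-jets of functions along $\gamma$. Its Galois group $G$ is that of the $N$th variational equation of (\ref{ds}), see \cite{mrs,az}. By (\ref{det}), $\xi$ and $\beta$ also generate $\m$. Hence $\mathcal R/(\beta)$ gives the corresponding group $G'$ for (\ref{tds}).

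Let $\eta=(\eta_1,\dots,\eta_{n-k})$ and $\zeta=(\zeta_1,\dots,\zeta_k)$. Let $\mathcal D$ be the group of automorphisms of the algebra $\C[\eta,\zeta]_N$ that fix $\zeta$. Setting $\zeta=0$ defines a homomorphism $\rho:\mathcal D\to\mathrm{Aut}\,\C[\eta]_N$. Its kernel is unipotent, since its elements have unipotent linear parts.

\begin{theo}\label{t3}
The following assertions hold:

i) the groups $G$ and $G'$ embed in $\mathcal D$ in such a way that $\rho(G)=\rho(G')$; in particular, they have isomorphic groups of components and isomorphic quotients by their unipotent radicals, and $G^\circ$ is solvable if and only if $G'^\circ$ is;

ii) conversely, let $n>k$, and let $G,G'\subset\mathcal D$ be any algebraic subgroups with $\rho(G)=\rho(G')$. Then they arise in this way over $\mathbf k=\C(t)$ from a system polynomial in $x$ and $a$, with linear generating integrals.
\end{theo}

{\em Proof.} We use the following standard fact \cite[Section 2.4]{vdps}. Let $E/\mathbf k$ be a Picard--Vessiot extension with group $\hat G$. Then $\mathcal M\mapsto(E\otimes\mathcal M)^D$ and $V\mapsto(E\otimes V)^{\hat G}$ are mutually inverse exact tensor equivalences between differential modules trivialized by $E$ and rational representations of $\hat G$. The Galois group of such a module is the image of $\hat G$ in the corresponding representation.

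Let $E$ be the Picard--Vessiot extension of $\mathcal R$. The solution space $\mathcal R_0=(E\otimes\mathcal R)^D$ is a local $\C$-algebra with $E\otimes\mathcal R_0=E\otimes\mathcal R$. It contains $\alpha$ and $\beta$, which are independent modulo the square of its maximal ideal. Complete them by elements $\eta$ to a minimal system of generators. Comparing dimensions we get $\mathcal R_0=\C[\eta,\alpha,\beta]_N$.

The group $\hat G$ acts on $\mathcal R_0$ by automorphisms fixing $\alpha$ and $\beta$. The groups $G$ and $G'$ are its images on $\mathcal R_0/(\alpha)$ and $\mathcal R_0/(\beta)$, and we embed them in $\mathcal D$ by taking $\zeta=\beta$ and $\zeta=\alpha$. Then $\rho(G)$ and $\rho(G')$ both equal the image of $\hat G$ on $\mathcal R_0/(\alpha,\beta)$. Unipotent groups over $\C$ are connected and solvable, so (i) follows.

To prove (ii), put $\mathcal R_0=\C[\eta,\alpha,\beta]_N$. Let $\hat G$ be the group of its automorphisms which fix $\alpha,\beta$ and reduce to elements of $G$ modulo $\alpha$ and of $G'$ modulo $\beta$. Both reductions are surjective. Indeed, let $\eta\mapsto\phi(\eta,\zeta)$ in $G$ and $\eta\mapsto\psi(\eta,\zeta)$ in $G'$ have the same image under $\rho$. Then
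\[
\eta\mapsto\phi(\eta,\beta)+\psi(\eta,\alpha)-\phi(\eta,0)
\]
lifts both.

Every linear algebraic group over $\C$ is the group of a Picard--Vessiot extension of $\C(t)$ \cite{tt}. Take such an extension $E$ for $\hat G$, and put $\mathcal R=(E\otimes\mathcal R_0)^{\hat G}$. This is a local differential $\C(t)$-algebra with $E\otimes\mathcal R=E\otimes\mathcal R_0$, and it contains the constants $\alpha,\beta$. As before, $\mathcal R=\C(t)[y,\alpha,\beta]_N$ for suitable $y_1,\dots,y_{n-k}$. The maximal ideal is stable under the derivation, so $Dy=F(t,y,\alpha,\beta)$, where $F$ is polynomial in $y,\alpha,\beta$ and has no constant term. Now consider
\[
\dot y=F(t,y,a,z+a),\qquad\dot z=0,\qquad I=z+a .
\]
Along $y=z=0$, $a=0$ its jet algebra is $\mathcal R$, so its two groups are $G$ and $G'$. $\square$

\medskip
{\bf Remark 3.} It follows that commutativity of $G^\circ$, which is the integrability test of \cite{mrs,az}, is not preserved. For $N=k=1$ and $n=2$ take $G=\{\eta\mapsto c\eta\}$ and $G'=\{\eta\mapsto c\eta+e\zeta\}$. This does not contradict Corollary~\ref{c1}, because $G$ sees only one value of $a$.

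\section{Applications to algebraically completely integrable systems}

Let $M$ be a smooth irreducible complex algebraic variety of dimension $n$, with an algebraic Poisson bracket of generic rank $2g>0$. Put $s=n-g$. Let $H_1,\dots,H_s$ be rational functions on $M\times\C^k$, independent in $x$ and in involution, with Hamiltonian fields $X_1,\dots,X_s$. Suppose that $I_j=H_j$, $j\le k$, satisfy (\ref{det}) generically.

Fix a dense Zariski open set $O\subset M\times\C^k$ on which the $H_i$ are regular, the $d_xH_i$ are independent, the rank is $2g$, and (\ref{det}) holds. By a {\em torus} we mean an irreducible component $L$ of a fibre of $(a,H)$ in $O$. Its tangent spaces are spanned by the $X_i$.

We call the system {\em algebraically completely integrable} (a.c.i.) if, after shrinking $O$, every torus $L$ is birational to an abelian variety $A_L$ on which the $X_i$ are translation invariant. This is the birational form of the usual definition \cite{amv}, as is appropriate for a transform that introduces denominators. Birational maps between abelian varieties are isomorphisms followed by translations. Hence translation invariance of a field or a form on $L$ has an intrinsic meaning. Let $L^\circ\subset L$ be a dense open subset which embeds in $A_L$.

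The transform of Section~\ref{sec2} changes neither the tori nor the fields $X_i$ on them, so it always preserves linearization on $A_L$. The real question concerns the {\em Hamiltonian} transform \cite{sb}. Its Hamiltonians are $\tilde H_j=\tilde I_j$ for $j\le k$, and $\tilde H_i=H_i|_{a=\tilde I}$ for $i>k$. They are again independent and in involution. By (\ref{f1}) and (\ref{f2}) their Hamiltonian fields are $\tilde W_i$, where
\be\label{W}
W_j=-\sum_{i\le k}(U^{-1})_{ji}X_i\quad(j\le k),\qquad W_i=X_i+\sum_{j\le k}(\p_jH_i)W_j\quad(i>k).
\ee
We regard the transformed system as living on $\{I=b\}\subset M\times\C^k$, where it is rational. It has the same tori, and on each of them the $W_i$ commute and span the tangent spaces. A {\em transformed flow} is the flow of a field $\sum c_iW_i$ with constant $c_i$. A solution is {\em meromorphic} if it continues to a meromorphic map of the whole complex $t$-plane.

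\begin{theo}\label{t4}
Let the original system be a.c.i. Then the following conditions are equivalent:

a) the Hamiltonian transform is a.c.i.;

b) it has the Painlev\'e property, that is, on a generic torus $L$ all solutions of all transformed flows starting in $L^\circ$ are meromorphic;

c) the tori $L$ on which some transformed flow has at least one meromorphic solution that is Zariski dense in $L$ have Zariski dense union;

d) for all $(x_0,a^0)\in O$, with $b=I(x_0,a^0)$, the $\tilde H_i(\cdot,b)$ are functions of the $H_l(\cdot,a^0)$ near $x_0$ on the symplectic leaf through $x_0$.

\noindent If $X_1,\dots,X_k$ are generically independent, in particular if the bracket is nondegenerate, these conditions are also equivalent to the following one:

e) the Liouville foliation $\ker d_xH$ does not depend on $a$.
\end{theo}

We need two results on a holomorphic curve $f:\C\to A$ in an abelian variety. The first is the Bloch--Ochiai theorem \cite{nw}: the Zariski closure of $f(\C)$ is a translate of an abelian subvariety.

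The second is due to Yamanoi \cite{y}; we use it in the form of \cite[Main Theorem (ii), (iii)]{nwy}, combined with the First Main Theorem. Let $f(\C)$ be Zariski dense, let $\Theta$ be a reduced ample divisor, and let $Z$ be a subvariety of codimension at least two. Let $T(R)$ be the order function of $f$ with respect to $\Theta$, and let $N_1$ be the counting function without multiplicities. Then for each $\varepsilon>0$, and all $R$ outside a set of finite measure,
\be\label{smt}
T(R)\le N_1(R,f^*\Theta)+\varepsilon T(R),\qquad N_1(R,f^*Z)\le\varepsilon T(R)+O(1).
\ee
Since $T(R)\to\infty$, the curve $f$ must meet $\Theta\setminus Z$.

This yields the following lemma. For related results on vector fields on surfaces, see Guillot \cite{gu}.

\begin{lem}\label{l1}
Let $\omega$ be a closed rational one-form on an abelian variety $A$, and let $f:\C\to A$ be a Zariski dense holomorphic curve. If $f^*\omega$ has no poles, then $\omega$ is translation invariant.
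\end{lem}

{\em Proof.} Write $\omega=\sum\phi_l\,dz_l$ in linear coordinates. It suffices to show that the reduced polar divisor $\Theta$ of $\omega$ is empty. Suppose that it is not.

Near a smooth point of $\Theta$, with local equation $w=0$, write $\omega=w^{-m}\omega_0$. Here $m\ge1$ is the order of the pole and $\omega_0$ is holomorphic. Let $Z\subset\Theta$ consist of the singular points of $\Theta$ and the zeros of $\omega_0$. It is algebraic and has codimension at least two in $A$.

From $d\omega=0$ we get $m\,dw\wedge\omega_0=w\,d\omega_0$. Hence $\omega_0=u\,dw+w\,\omega_1$ with holomorphic $u$ and $\omega_1$, and $u\ne0$ on $\Theta\setminus Z$. If $f(t_0)\in\Theta\setminus Z$ and $w\circ f$ vanishes to order $e$ at $t_0$, then $f^*\omega$ has a pole of order $(m-1)e+1$ there. So $f$ avoids $\Theta\setminus Z$.

Let $B$ be the identity component of the stabilizer of $\Theta$, and let $\pi:A\to A/B$ be the projection. Then $\Theta=\pi^{-1}(\Theta')$, where $\Theta'$ has finite stabilizer and is therefore ample \cite[\S6]{mum}. The $\phi_l$ have no poles on a generic fibre of $\pi$, so they are $B$-invariant. Thus $Z=\pi^{-1}(Z')$, where $Z'$ is empty or has codimension at least two. The Zariski dense curve $\pi\circ f$ avoids $\Theta'\setminus Z'$, which contradicts (\ref{smt}). $\square$

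\medskip
{\em Proof of Theorem~\ref{t4}.} A rational field on $A_L$ is translation invariant exactly when it commutes with all the $X_l$. So (a) is equivalent to the rational identities
\be\label{id}
[X_l,W_i]=0\quad\mbox{on }M\times\C^k,
\ee
and in that case the $W_i$ are invariant on every torus.

(a)$\Rightarrow$(b). The solutions are straight lines on $A_L$, composed with rational functions.

(b)$\Rightarrow$(c). The variety $A_L$ has only countably many abelian subvarieties. Fix a point of $L^\circ$, and choose the $c_i$ so that the initial velocity is not tangent to a translate of any proper one. The solution defines a holomorphic curve $\C\to A_L$, which is Zariski dense by the Bloch--Ochiai theorem.

(c)$\Rightarrow$(a). Let $L$ be one of the tori in (c). On a symplectic leaf, the $\tilde H_i$ are locally functions of $g$ of them. Hence on $L$ all the $W_i$ are constant combinations of $g$ generically independent ones. As these commute, the dual one-forms $\omega_1,\dots,\omega_g$ are closed and rational. The given solution defines a Zariski dense curve $f:\C\to A_L$ with $f^*\omega_l=\mathrm{const}\cdot dt$. By Lemma~\ref{l1} the $\omega_l$ are invariant, and so are the $W_i$. Thus (\ref{id}) holds on a Zariski dense set, and hence identically.

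(d)$\Rightarrow$(a). By (d), near a point of each torus the $W_i$ are constant combinations of the $X_l$. By rationality this holds on the whole torus.

(a)$\Rightarrow$(d). Let $S$ be a small neighbourhood of $x_0$ in its symplectic leaf. Choose $g$ of the Hamiltonians, $h=(h_1,\dots,h_g)$, independent on $S$, and Darboux coordinates $(q,p)$ with $\p h/\p p$ invertible. For $a$ near $a^0$ the tori meet $S$ in graphs
\[
\Lambda_c:\ p=P(q,c),\qquad c=(a,h)\in\mathcal B,
\]
where $\mathcal B$ is a ball in $\C^{k+g}$. The $I_j$ descend to functions $b_j$ on $\mathcal B$, which are independent by (\ref{det}). The $g$-dimensional slices $a=\mathrm{const}$ and $b=\mathrm{const}$ of $\mathcal B$ parametrize the original and the transformed Liouville foliations of $S$.

To $v\in T_c\mathcal B$ assign the form $\omega_v=\sum_l(\p_vP_l)\,dq^l$ on $\Lambda_c$. Suppose that a function $F$ on $S$ takes a constant value $F(c)$ on $\Lambda_c$ for each $c$ in a slice. Differentiating $F(q,P(q,c))=F(c)$ along a vector $v$ tangent to the slice gives
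\[
\omega_v(X_F)=dF(v).
\]
We apply this to $F=H_i(\cdot,a)$ and to $F=\tilde H_i(\cdot,b)$. In each case $g$ of these functions are local coordinates on the slice. Hence $v\mapsto\omega_v$ maps the tangent space of an $a$-slice isomorphically onto the space of invariant forms of the torus. By (a), the same is true for a $b$-slice.

On a dense open subset of $\mathcal B$ the map $v\mapsto\omega_v$ has maximal rank. Near a point of this subset, apply the constant rank theorem to the Taylor coefficients of $P$ in $q$. We find that $c\mapsto\Lambda_c$ factors through a submersion $\sigma:\mathcal B\to\mathcal B'$, with $\ker d\sigma=\{v:\omega_v=0\}$.

Let $\mathcal E\subset T\mathcal B'$ consist of the vectors whose forms are translation invariant. This is well defined, because $\Lambda_c$ determines its Zariski closure in $M$, and hence the abelian variety. By the above, $\mathcal E$ is a holomorphic distribution of rank $g$. Moreover, $\sigma$ maps the slices of both kinds locally biholomorphically onto $g$-dimensional integral manifolds of $\mathcal E$. Such an integral manifold through a given point is locally unique. So the two slices through $c$ locally parametrize the same family of submanifolds of $S$. By analytic continuation,
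\[
\{H_l(\cdot,a),\tilde H_i(\cdot,b)\}=0\quad\mbox{on }S,\qquad a=a(c),\ b=b(c).
\]
This holds for a dense set of $c$, and by continuity for all $c$. It is equivalent to (d).

(e)$\Rightarrow$(d). By (\ref{W}) the transformed foliation at $x$ is $\ker d_xH(x,\tilde I(x,b))$. By (e) this equals $\ker d_xH(x,a^0)$.

(d)$\Rightarrow$(e). Take a point $(x_0,a^0)$ where $X_1,\dots,X_k$ are independent. Then so are $W_1,\dots,W_k$, and thus $\tilde I(\cdot,b):S\to\C^k$ is a submersion at $x_0$. Every $a$ near $a^0$ therefore equals $\tilde I(x,b)$ for some $x\in S$ near $x_0$. By (d) at $(x,a)$ and analytic continuation, the foliation of $S$ defined by $H(\cdot,a)$ coincides with that defined by $\tilde H(\cdot,b)$. Hence $\ker d_xH(x_0,a)$ is independent of $a$. $\square$

\begin{cor}\label{c2}
Let $H_1=H_0+aV$ belong to an a.c.i.\ system on a cotangent bundle. Suppose that $H_0$ is the sum of a nondegenerate kinetic energy and a potential, and that $V$ is a nonconstant function of the positions. Then the transformed system, with $\tilde H_1=(b-H_0)/V$, is not a.c.i.\ and does not have the Painlev\'e property. Moreover, there is a proper subvariety of $M\times\C$ with the following property: if a torus $L$ is not contained in it and $A_L$ is simple, then no nonconstant solution of any transformed flow starting in $L^\circ$ is meromorphic.
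\end{cor}

{\em Proof.} Condition (e) would imply $\{H_0+aV,H_0+a'V\}=0$ for generic $a,a'$, that is, $\{H_0,V\}=0$. This is false, as the kinetic energy is nondegenerate and $dV\ne0$. So (a), (b) and (c) fail. On a simple abelian variety every nonconstant entire curve is Zariski dense, by the Bloch--Ochiai theorem. The last claim thus follows from the failure of (c). $\square$

\medskip
{\bf Example 5.} The periodic Toda lattice
\[
H_1=\frac12\sum_{i=1}^Np_i^2+\sum_{i=1}^{N-1}e^{q_i-q_{i+1}}+a\,e^{q_N-q_1},
\]
with the centre of mass removed, is a.c.i.\ in the variables $p_i$ and $e^{q_i-q_{i+1}}$ \cite{amv}. By Corollary~\ref{c2}, its Liouville integrable transform, cf.\ \cite{ts}, is neither a.c.i.\ nor Painlev\'e for any $N\ge2$.

\medskip
{\bf Example 6.} Compactness of $A_L$ is essential. The flow of $H=p+a/q$ is $\dot q=1$, which is linear on the group $\C$. The flow of $\tilde H=q(b-p)$ is $\dot q=-q$, which is linear on $\C^*$. Yet the Liouville foliation depends on $a$.

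\section{Conclusions and discussion}

For general dynamical systems, integrability is an invariant of the coupling constant metamorphosis, whatever the generating integrals. Individual symmetries may appear or disappear, and the classes $u_j$ and $v_j$ control this exactly. The Galois groups of the variational equations keep their restriction to the common level set and, in general, nothing more. The Hamiltonian transform is far more rigid: it preserves algebraic complete integrability, or the Painlev\'e property of an a.c.i.\ system, only when it reproduces the original Liouville foliation on each generic symplectic leaf.

Some questions remain open. First, Example 6 shows that Theorem~\ref{t4} fails when abelian varieties are replaced by arbitrary commutative algebraic groups, and the exceptions should be classified. Second, Theorem~\ref{t3} concerns the transform without a change of time, and it would be useful to have its counterpart for the multiparameter Hamiltonian transform. Finally, Theorem~\ref{t2} is a criterion rather than an algorithm, and one may ask for which rational systems the relations among the $v_j$ can be computed.

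\end{document}
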